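# Exit times of random walks with arbitrary drift from arbitrary convex cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a Cramér condition we find the exact asymptotics of the probability that a random walk stays in a convex cone up to time $n$. One formula covers every position of the drift, every dimension and every convex cone. No boundary regularity, lattice or aperiodicity assumption is needed. For polyhedral cones we compute the polynomial exponent in all cases. For strictly curved cones we compute the order of decay in all cases.

## 1. Introduction

### 1.1 Setting

Let $K\subsetneq\mathbb R^d$ be a nonempty open convex cone, with dual cone $K^*=\{z:z\cdot y\ge0\text{ for all }y\in K\}$. Let $S_n$ be a random walk whose step $X$ is not supported on an affine hyperplane, and put
$$\tau_x=\inf\{n\ge0:x+S_n\notin K\}.$$
Our only hypothesis is the following.

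**(C)** There is $h\in K^*$ with $\rho:=\mathbb Ee^{h\cdot X}<\infty$ such that, under the tilted law $\mathbb Q(X\in dz)=\rho^{-1}e^{h\cdot z}\mathbb P(X\in dz)$, the step has moments of all orders and its mean $m$ satisfies
$$m\in\overline K,\qquad h\cdot m=0 .$$

These are the first-order conditions for $h$ to minimise the Laplace transform of $X$ over $K^*$. So (C) holds whenever that minimum is attained in the interior of the domain of the transform. In particular it holds, whatever the drift, if $X$ has all exponential moments and $\mathbb P(z\cdot X>0)>0$ for all $z\in K^*\setminus\{0\}$.

After a linear change of coordinates, **we assume that $X$ has identity covariance under $\mathbb Q$**. Let $u$ be the positive harmonic function in $K$ that vanishes on $\partial K$, extended by zero outside $K$. It is unique up to a factor and homogeneous of some degree $p\ge1$, called the exponent of $K$.

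### 1.2 Previous results

* Duraj [4] proved $\mathbb P(\tau_x>n)\sim U(x)\rho^nn^{-p-d/2}$ when $h\in\operatorname{int}K^*$, which forces $m=0$. His walk is strongly aperiodic on $\mathbb Z^d$, and his cone is $C^2$ with an extension property for $u$.
* Denisov and Wachtel [1, 2, 3] treated $h=m=0$, where the order is $n^{-p/2}$, and proved lattice local limit theorems. Pham, Peigné and Son [10] proved nonlattice versions. These results allow weaker technical assumptions in Duraj's argument, but that argument still needs $h\in\operatorname{int}K^*$.
* Nguyen and Wachtel [9] treated the quadrant in $\mathbb R^2$ with drift along an axis. They obtained the order $n^{-1/2}$. For lattice walks they also proved local theorems up to the boundary, giving the order $n^{-3/2}$ for walks ending on a line parallel to that axis.
* For a general drift and a general convex cone, the best result I know is the exponential rate $\mathbb P(\tau_x>n)^{1/n}\to\rho$, due to Garbit and Raschel [6].
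* For Brownian motion, Puchała and Rolski [11] treated all drifts in Weyl chambers of type A. Garbit and Raschel [5] identified six regimes in general cones. Three of these require a real-analytic boundary, and one of those three is treated only for $d\le3$.

### 1.3 New results

Let $B$ be standard Brownian motion, $g_t$ the density of $B_t$, and $\bar S_n=S_n-nm$. For $x,a\in K$ put
$$\Pi(x,a)=\mathbb P(x+B_t+ta\in K\text{ for all }t\ge0),$$
and put $\Pi(x,a)=0$ otherwise. Section 3 shows that the following limits exist:
$$H(x)=\lim_{K\ni a\to m}\frac{\Pi(x,a)}{u(a)},\qquad W(x)=\lim_{k\to\infty}\mathbb E_{\mathbb Q}[H(x+S_k);\tau_x>k],$$
$$V(y)=\lim_{k\to\infty}\mathbb E_{\mathbb Q}[u(y-\bar S_k);\ y-\bar S_j\in K\text{ for }0\le j\le k].$$
Thus $V$ is the Denisov–Wachtel harmonic function of the centred reversed walk. Set $U(x)=e^{h\cdot x}W(x)$.

Fix $b$ in the support of $X$, and let $G$ be the closed subgroup generated by the support of $X-b$. Let $\lambda_z$ be Haar measure on the coset $z+G$, normalised so that the mass of large balls is asymptotic to their volume. It is Lebesgue measure if $G=\mathbb R^d$ and counting measure if $G=\mathbb Z^d$. Define
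$$w_n(y)=e^{-h\cdot y}g_n(y-nm),\qquad I_n(z)=\int_KVw_n\,d\lambda_z,\qquad J_n=\int_Ku(y)w_n(y)\,dy .$$

**Theorem 1.** Assume (C). For every $x\in K$,
$$\mathbb P(\tau_x>n)=(U(x)+o(1))\,\rho^n\,n^{-p}\,I_n(x+nb), \tag{1}$$
and $I_n(z)\asymp J_n$ uniformly in $z$. If $G$ is discrete, then uniformly in $A\subset K$,
$$\mathbb P(x+S_n\in A,\tau_x>n)=\rho^nn^{-p}\Big(U(x)\int_AVw_n\,d\lambda_{x+nb}+o(J_n)\Big). \tag{2}$$
We have $U(x)>0$ for all $x$ far enough from $\partial K$. If $U(x)=0$, then $\rho^{-n}\mathbb P(\tau_x>n)$ decays exponentially.

For polyhedral cones the integral can be evaluated. Put
$$E=\operatorname{span}(\overline K\cap h^\perp),\qquad r=d-\dim E,\qquad K_1=K+\mathbb Rm,\qquad K_2=K+E .$$
Let $p_1,p_2$ be the exponents of $K_1,K_2$, where $\mathbb R^d$ is given exponent $0$.

**Theorem 2.** Assume (C) and let $K$ be polyhedral. For every $x\in K$,
$$\mathbb P(\tau_x>n)=(U(x)+o(1))\,\Theta(x+nb)\,\rho^n\,n^{-(p_1+p_2+r)/2}.$$
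The function $\Theta$, given in (18), is bounded away from $0$ and $\infty$ and is invariant under $\overline{G+E}$. In particular, $\Theta(x+nb)$ does not depend on $n$ for nonlattice or strongly aperiodic walks.

For the orthant, in the original coordinates, $K_1$ keeps the constraints $y_i>0$ with $m_i=0$. The cone $K_2$ keeps those with $h_i>0$, and $r=\#\{i:h_i>0\}$.

**Corollary 3.** Assume (C) and $U(x)>0$.

(a) If $h=0$, then $\mathbb P(\tau_x>n)\sim U(x)\,\mathbb E\,u(m+B_1/\sqrt n)$.

(b) If $h\in\operatorname{int}K^*$, then
$$\mathbb P(\tau_x>n)\sim(2\pi)^{-d/2}U(x)\,\rho^nn^{-p-d/2}\int_KV(y)e^{-h\cdot y}\lambda_{x+nb}(dy).$$

(c) Let $d\ge3$, and let $K$ have a bounded cross-section with $C^2$ boundary of positive curvature. Then $\mathbb P(\tau_x>n)\asymp\rho^nn^{-\theta}$, where

| case | $\theta$ |
|---|---|
| $h=0,\ m\in K$ | $0$ |
| $h=0,\ m\in\partial K\setminus\{0\}$ | $1/2$ |
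| $h=0,\ m=0$ | $p/2$ |
| $h\ne0,\ m\ne0$ | $3/2$ |
| $h\in\partial K^*\setminus\{0\},\ m=0$ | $p/2+(d+2)/4$ |
| $h\in\operatorname{int}K^*$ | $p+d/2$ |

The main theorem of [4] is contained in the case $h\in\operatorname{int}K^*$, $G=\mathbb Z^d$ of Theorem 1. We do not improve moment conditions: in their special cases, [1, 2, 3, 4, 9, 10] need only finitely many moments under $\mathbb Q$.

**Method.** Tilting and time reversal are used as in [1, 4, 6]. From [1, 2] we take the idea of coupling with Brownian motion away from the boundary and iterating over scales. Two further points make the general case accessible. First, $\Pi$ factorises near $a=m$ in every convex cone (Lemma 5). Second, our local limit theorem has an error that is small relative to $u$, uniformly up to the boundary (Proposition 7). It can therefore be integrated against $e^{-h\cdot y}$ without knowing where that integral concentrates.

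## 2. Notation and tools

From now on, expectations involving the walk are taken under $\mathbb Q$. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-k})$ for every $k$, and $\mathcal B(y,R)$ for a closed ball. Convex sets are assumed Borel.

Write $y\preceq z$ if $z-y\in\overline K$. The word "increasing" refers to this order. Fix $\mathbf e$ with $\mathcal B(\mathbf e,1)\subset K$, so that $-|v|\mathbf e\preceq v\preceq|v|\mathbf e$ for all $v$. Put
$$\delta(y)=\sup\{t:y-t\mathbf e\in K\}.$$
This function is superadditive and positively homogeneous, and $\delta(y+t\mathbf e)=\delta(y)+t$. Moreover $K=\{\delta>0\}$, and $\delta\asymp\operatorname{dist}(\cdot,\partial K)$ on $K$.

The group $G$ is the image of some $\mathbb Z^k\times\mathbb R^{d-k}$ under an invertible linear map. Hence $\mathbb R^d/G$ is compact. For every $z$, Lebesgue measure is the average of $\lambda_{z+v}$ over $v$, with respect to a fixed probability measure of bounded support.

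We use four classical results.

**(T1) Strong approximation** [7]. Let $\xi_j$ be a centred walk with identity covariance and all moments. For each $k>2$ it can be coupled with $B$ so that $\mathbb E\max_{j\le n}|\xi_j-B_j|^k\le C_kn$. Hence, for each $\varepsilon>0$, there are couplings in which $\sup_{t\le n}|\xi_{\lfloor t\rfloor}-B_t|\le n^\varepsilon$ outside an event of probability $O(n^{-\infty})$. We also use the standard bound $\mathbb E\max_{j\le n}|\xi_j|^k\le C_kn^{k/2}$.

**(T2) Boundary Harnack principle** [8]. Let $D$ be an open convex cone, hence a Lipschitz domain, and let $z\in\overline D$. There are $C$ and $\alpha\in(0,1]$ with the following property. Let $R\le1$, and let $f_1,f_2$ be positive harmonic functions in $D\cap\mathcal B(z,R)$ that vanish continuously on $\partial D\cap\mathcal B(z,R)$. Then $f_1/f_2$ has a limit $\kappa\in(0,\infty)$ at $z$, and
$$\Big|\frac{f_1(y)}{\kappa f_2(y)}-1\Big|\le C\Big(\frac{|y-z|}R\Big)^\alpha\qquad\text{for }y\in D,\ |y-z|\le R/C .$$
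For $z\in D$ this is the interior Harnack estimate.

**(T3) Stone's local limit theorem** [13]. For continuous compactly supported $f$, uniformly in $z\in nb+G$,
$$\mathbb Ef(S_n-z)=g_n(z-nm)\int f\,d\lambda_0+o(n^{-d/2}).$$

**(T4) Uniformity over convex sets** [12]. If measures on a closed subgroup of $\mathbb R^d$ converge vaguely to a multiple of its Haar measure, then they converge uniformly over the convex subsets of any fixed ball. This is Ranga Rao's theorem, applied on each of the finitely many affine components of the subgroup that meet the ball.

**Lemma 4.** (a) Let $\psi_L(v)=L^{-d/2}(1+|v|/\sqrt L)^{-d-1}$. As $L\to\infty$, uniformly in $v$ and in convex $A\subset\mathcal B(Lm+v,1)$,
$$\mathbb Q(S_L\in A)=g_L(v)\lambda_{Lb}(A)+o(\psi_L(v)).$$

(b) Let $F$ be a linear subspace, $\varphi$ a probability density on $F$, and $\lambda^F_z$ the normalised Haar measure on $z+\overline{G+F}$. As $t\to\infty$, uniformly in $z$ and in convex sets $A$ of bounded diameter,
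$$\int_F\varphi(\zeta)\lambda_{z+t\zeta}(A)\,d\zeta=\lambda_z^F(A)+o(1).$$

*Proof.* (a) Translate by a point of $Lb+G$ at bounded distance from $Lm+v$, and pass to subsequences along which $g_1(v/\sqrt L)$ converges. Then (T3) and (T4) show that the error is uniformly $o(L^{-d/2})$.

Next split $S_L$ into two independent halves. If $S_L\in A$, one half deviates from its mean by at least $(|v|-1)/2$. The other half lies in any given unit ball with probability $O(L^{-d/2})$. So the error is also $O(L^{-d/2}(1+|v|/\sqrt L)^{-2d-2})$. Take the geometric mean of the two bounds.

(b) Let $\zeta$ have density $\varphi$, and consider the law of $t\zeta$ in the compact group $\overline{G+F}/G$. Translation is continuous in $L^1(F)$, so every weak limit is invariant under the image of $F$, which is dense. These laws therefore converge to Haar measure. Thus $\int\varphi(\zeta)\lambda_{t\zeta}\,d\zeta\to\lambda_0^F$ vaguely. Apply (T4) to $A-z$, moved into a fixed ball by an element of $G$. ∎

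## 3. Harmonic functions

Let $a\in\overline K$. Call $f:\mathbb R^d\to[0,\infty)$ *$a$-admissible* if it is positive exactly on $K$ and:

* (A1) $f$ is increasing;
* (A2) for some $\beta$, we have $f(y+t\mathbf e)\le(1+t/\delta(y))^\beta f(y)$ for all $y\in K$, $t\ge0$;
* (A3) $f(y)=\mathbb E[f(y+B_t+ta);\ y+B_s+sa\in K\text{ for }s\le t]$ for all $y$ and $t$.

By (A1) and (A2), for all $v$,
$$f(y+v)\le(1+|v|)^\beta f(y)\ \text{ if }\delta(y)\ge1,\qquad f(y+v)\le(1+|v|)^\beta f(y+\mathbf e)\ \text{ if }y\in\overline K. \tag{3}$$

Brownian time inversion and scaling give $\Pi(x,a)=\Pi(a,x)$ and $\Pi(tx,a)=\Pi(x,ta)$ for $t>0$. A Brownian bridge from $x$ to $y$ of duration $M$ can be written as $(1-t/M)(x+B_s+sy/M)$ with $s=Mt/(M-t)$. Therefore **the bridge stays in $K$ with probability $\Pi(x,y/M)$**.

**Lemma 5.** The limit $H$ exists and is $m$-admissible, and $u$ is $0$-admissible. Uniformly over $x,a$ for which $(1+|x|)|a-m|$ is small enough,
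$$\Pi(x,a)=H(x)u(a)\Big(1+O\big(((1+|x|)|a-m|)^\alpha\big)\Big). \tag{4}$$

*Proof.* Both sides of (4) vanish unless $x,a\in K$. Fix $x\in K$. The function $a\mapsto\Pi(a,x)$ is positive in $K$ and is annihilated there by $\frac12\Delta+x\cdot\nabla$. It vanishes continuously on $\partial K$, by comparison with supporting half-spaces. Hence
$$(a,s)\mapsto e^{x\cdot a}\,\Pi(x,a)\cos(|x|s)$$
is harmonic in $K\times\mathbb R$, and positive for $|s|\le R:=1/(1+|x|)$. Apply (T2) at $(m,0)$ to this function and to $(a,s)\mapsto u(a)$. This gives the existence and positivity of $H(x)$, and (4).

Next we show that $\Pi(\cdot,a)$ is $a$-admissible for $a\in K$, with $\beta$ independent of $a$. Only (A2) needs proof. Let $y\in K$ and $\delta=\delta(y)$. By scaling, the event
$$\{|B_t-2t\mathbf e/\delta|<\delta\text{ for all }t\le\delta^2\}$$
has a probability $c>0$ that does not depend on $\delta$. On this event, $y+B_t+ta$ stays in $K$ up to time $\delta^2$ and ends at a point $\succeq y+\delta\mathbf e$. So $\Pi(y,a)\ge c\,\Pi(y+\delta\mathbf e,a)$.

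For $y_0\in\partial K$, the function $\chi(s)=\log\Pi(y_0+s\mathbf e,a)$ is concave on $(0,\infty)$. This follows from convexity of $K$ and Prékopa's theorem that marginals of log-concave functions are log-concave. We have just shown that $\chi(s)-\chi(s/2)\le\log(1/c)$. Hence $\chi'(s+)\le\beta/s$ with $\beta=2\log(1/c)$, and integration gives (A2).

Now divide by $u(a)$ and let $a\to m$. Properties (A1) and (A2) pass to the limit. So does (A3), by (3) and dominated convergence.

Finally, let $H_0$ be the function obtained in this way when $m$ is replaced by $0$. Divide the identity $\Pi(x,t\mathbf e)=\Pi(\mathbf e,tx)$ by $t^p$ and let $t\to0$. This gives $H_0(x)u(\mathbf e)=H_0(\mathbf e)u(x)$, so $u$ is $0$-admissible. ∎

**Lemma 6.** Let $f$ be $a$-admissible and let $\xi$ be as in (T1). Put $Z_j=z+ja+\xi_j$, $\sigma=\inf\{j\ge0:Z_j\notin K\}$, and
$$f_{j,t}(z)=\mathbb E[f(Z_j+t\mathbf e);\sigma>j].$$
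There is a function $\hat f$ such that, for all $z$, $n\ge1$ and $|t|\le n^{1/10}$,
$$|f_{n,t}(z)-\hat f(z)|\le Cn^{-1/5}f(z+\mathbf e). \tag{5}$$
It is increasing and harmonic for $Z$ killed at $\sigma$. It satisfies $0\le\hat f(z)\le Cf(z+\mathbf e)$, and $\hat f(z)/f(z)\to1$ as $\delta(z)\to\infty$.

*Proof.* We may assume $z\in K$. By (3), we may also assume that $n$ is large.

*Step 1.* Suppose $\delta(z)\ge n^{1/3}$, $0\le j\le2n$ and $|t|\le n^{1/10}$. Couple $Z$ with $z+B_v+va$ to within $n^{1/10}$ on $[0,2n]$, and put $s=2n^{1/10}$.

On the coupling event, survival of the walk implies survival of the Brownian path shifted by $s\mathbf e$. Survival of the Brownian path shifted by $-s\mathbf e$ implies survival of the walk. The point $Z_j+t\mathbf e$ lies between the endpoints of these two paths in the order $\preceq$. By (3) and Cauchy–Schwarz, the complementary event contributes $O(n^{-\infty})f(z)$ to each expectation.

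By (A1) and (A3), $f_{j,t}(z)$ therefore lies between $f(z-s\mathbf e)$ and $f(z+s\mathbf e)$, up to that error. Since $s/\delta(z)=O(n^{-1/5})$, (A2) gives
$$f_{j,t}(z)=(1+O(n^{-1/5}))f(z). \tag{6}$$

*Step 2.* Let $\nu_R=\inf\{j:\delta(Z_j)\ge R\}$ and $q=\lceil R^2\rceil$. By the central limit theorem, $\delta(\xi_q)\ge R$ with probability at least some $c>0$, for all large $R$. Superadditivity of $\delta$ gives, for every $z\in K$,
$$\mathbb Q(\nu_R>n,\ \sigma>n)\le(1-c)^{\lfloor n/q\rfloor}. \tag{7}$$
For $R=n^{1/3}$ this is $O(n^{-\infty})$. Apply the strong Markov property at $\nu=\nu_R$, together with (6) and (3). For $n\le j\le2n$ and $|t|\le n^{1/10}$ we get
$$f_{j,t}(z)=(1+O(n^{-1/5}))\,\mathbb E[f(Z_\nu);\nu\le n,\nu<\sigma]+O(n^{-\infty})f(z+\mathbf e).$$
The expectation on the right does not depend on $j$ or $t$. Hence
$$|f_{j,t}(z)-f_{n,0}(z)|\le Cn^{-1/5}\big(f_{n,0}(z)+f(z+\mathbf e)\big).$$
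Iterating along powers of two gives $f_{n,0}(z)\le Cf(z+\mathbf e)$. Summing the differences then gives the limit $\hat f$ and (5).

Monotonicity is inherited from $f_{n,0}$. Harmonicity follows from the Markov property and dominated convergence. The last claim follows from (5) and (6) with $n=\lfloor\delta(z)^3\rfloor$. ∎

Lemma 6 constructs $W$ (take $f=H$, $a=m$, $\xi=\bar S$) and $V$ (take $f=u$, $a=0$, $\xi=-\bar S$). Since $V$ is increasing and $V/u\to1$ far from the boundary, for each $\eta\in(0,1)$ there is $R$ such that
$$(1-\eta)\,u(y-R\mathbf e)\le V(y)\le(1+\eta)\,u(y+R\mathbf e)\qquad\text{for all }y. \tag{8}$$

## 4. A local limit theorem up to the boundary

Put
$$\ell=\lfloor n^{1/5}\rfloor,\qquad\gamma=n^{1/100},\qquad\Omega_n=K\cap\mathcal B(nm,n^{3/5}),$$
$$V_n(z)=\mathbb E[u(z-\bar S_\ell-2\gamma\mathbf e);\ z-S_j\in K\text{ for }0\le j\le\ell].$$
Near $nm$, the drift acts almost as a dilation, and dilations preserve $K$. Precisely, for $j\le\ell$ and $|v-nm|=O(n^{3/5})$,
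$$v-jm=\Big(1-\frac jn\Big)\Big(v+\frac j{n-j}(v-nm)\Big)=\Big(1-\frac jn\Big)\big(v+O(n^{-1/5})\big). \tag{9}$$

**Proposition 7.** Fix $x\in K$ and write $\lambda=\lambda_{x+nb}$. Uniformly in $y\in\Omega_n$ and in convex $A\subset\Omega_n\cap\mathcal B(y,1)$, with $g=g_n(y-nm)$,
$$\mathbb Q(x+S_n\in A,\tau_x>n)\le n^{-p}g\Big[W(x)\int_AV\,d\lambda+o(u(y+\mathbf e))\Big]+O(n^{-\infty}),$$
$$\mathbb Q(x+S_n\in A,\tau_x>n)\ge n^{-p}g\Big[W(x)\int_AV_n\,d\lambda-o(u(y+\mathbf e))\Big]-O(n^{-\infty}).$$

*Proof.* Put $L=\lfloor n^{1/200}\rfloor$, $N=n-2\ell$ and $M=N-L$. We cut the path into four blocks, of lengths $\ell,M,L,\ell$.

*Step 1: the two middle blocks.* Let $x'\in K$ and $y'$ satisfy $|x'|+|y'-y|=O(\ell)$, and let $A'\subset\mathcal B(y',1)$ be convex. Put
$$\Lambda=\lambda_{x'+Nb}(A'),\qquad\Pi_\pm=\Pi\big(x'\pm\gamma\mathbf e,\ (y'\pm\gamma\mathbf e)/M\big).$$
Note that $\Lambda$ is uniformly bounded. We claim that $P':=\mathbb Q(x'+S_N\in A',\tau_{x'}>N)$ satisfies, uniformly,
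$$(\Lambda-o(1))\,g\,\Pi_--O(n^{-\infty})\le P'\le(\Lambda+o(1))\,g\,\Pi_++O(n^{-\infty}). \tag{10}$$

Let $Y=x'+S_M$ and $\phi(v)=\mathbb Q(v+S_L\in A')$. During $L$ steps the walk moves by less than $\gamma/4$, except with probability $O(n^{-\infty})$. Hence
$$\mathbb E[\phi(Y);\tau_{x'-\gamma\mathbf e/4}>M]-O(n^{-\infty})\le P'\le\mathbb E[\phi(Y);\tau_{x'}>M].$$
Couple the first $M$ steps with $x'+B_t+tm$ to within $L^{1/4}$, and let $\tilde Y=x'+B_M+Mm$. For a sequence $\eta_n\to0$ put
$$\phi_\pm(v)=\big(\Lambda g_L(v)\pm\eta_n\psi_L(v)\big)^+\,\mathbf 1\{|v|\le L\}.$$
These functions are bounded, and $\int\phi_\pm=\Lambda+o(1)$.

Almost surely $\lambda_{Lb}(A'-Y)=\Lambda$. Also $|\nabla g_L|\le CL^{-1/2}\psi_L$, and $\mathbb Q(|\bar S_L|>L/2)=O(n^{-\infty})$. So if $\eta_n\to0$ slowly enough, Lemma 4(a) gives, on the coupling event,
$$\phi_-(y'-Lm-\tilde Y)\le\phi(Y)\le\phi_+(y'-Lm-\tilde Y)+O(n^{-\infty}).$$
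Compare survival of the walk with survival of the Brownian path shifted by $\pm\gamma\mathbf e/2$, and condition on $\tilde Y$. Up to $O(n^{-\infty})$, the probability $P'$ lies between the two integrals
$$\int\phi_\pm(y'-Lm-z)\,g_M(z-x'-Mm)\,\Pi\Big(x'\pm\tfrac\gamma2\mathbf e,\ \frac{z\pm\frac\gamma2\mathbf e}M\Big)\,dz .$$
On the support of the integrands, $|z-y'|=O(L)=o(\gamma)$. By monotonicity, the last factor is at most $\Pi_+$ for the upper sign and at least $\Pi_-$ for the lower sign. Also $z-x'-Mm=y-nm+O(\ell)$, so the Gaussian factor is $(1+o(1))g$. This proves (10).

*Step 2: the two outer blocks.* Let $S'_j=S_n-S_{n-j}$ and $\bar S'_j=S'_j-jm$. Condition on the first $\ell$ and the last $\ell$ increments. The set
$$A^*=\{z\in A:\ z-S'_j\in K\text{ for }0\le j\le\ell\}$$
is convex. The conditional probability of $\{x+S_n\in A,\tau_x>n\}$ vanishes unless $\tau_x>\ell$ and $A^*\ne\emptyset$. In that case it equals $P'$, with
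$$x'=x+S_\ell,\qquad y'=y-S'_\ell,\qquad A'=A^*-S'_\ell,\qquad\Lambda=\lambda(A^*).$$

Since $H$ and $u$ grow polynomially, we may impose or remove the restriction $|\bar S_\ell|,|\bar S'_\ell|\le\ell$ at a cost $O(n^{-\infty})$. Under this restriction (10) applies. The first argument of $\Pi_\pm$ is then $O(n^{1/5})$ and the second is $m+O(n^{-2/5})$. So (4) gives
$$\Pi_\pm=(1+o(1))\,n^{-p}\,H(x'\pm\gamma\mathbf e)\,u(y'\pm\gamma\mathbf e).$$
By (9), for every $z\in\mathcal B(y,1)$,
$$u(y'+\gamma\mathbf e)\le u(z-\bar S'_\ell+2\gamma\mathbf e),\qquad u(y'-\gamma\mathbf e)\ge(1-o(1))\,u(z-\bar S'_\ell-2\gamma\mathbf e).$$

Now take expectations in (10). The two outer blocks are independent, and (5) applies because $\gamma=o(\ell^{1/10})$. The first block gives
$$\mathbb E[H(x'\pm\gamma\mathbf e);\tau_x>\ell]\to W(x).$$
For the last block, note that $z-S'_j\in K$ implies $z-\bar S'_j\in K$. Fubini's theorem and (5) give
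$$\mathbb E[\Lambda\,u(y'+\gamma\mathbf e)]\le\int_AV\,d\lambda+o(u(y+\mathbf e)),$$
$$\mathbb E[\Lambda\,u(y'-\gamma\mathbf e)]\ge\int_AV_n\,d\lambda-o(u(y+\mathbf e)).$$
Finally, $A^*\ne\emptyset$ implies $y+\mathbf e-\bar S'_j\in K$ for all $j\le\ell$. By (5) and (3),
$$\mathbb E[u(y'\pm\gamma\mathbf e);A^*\ne\emptyset]\le Cu(y+\mathbf e).$$
This controls the $o(1)$ terms in (10) and completes the proof. ∎

## 5. Proof of Theorem 1

The change of measure gives
$$\mathbb P(x+S_n\in A,\tau_x>n)=\rho^ne^{h\cdot x}\,\mathbb E[e^{-h\cdot(x+S_n)};\ x+S_n\in A,\ \tau_x>n]. \tag{11}$$

**Step 1: the integrals.** Integrating over $\mathcal B(nm+2\mathbf e,1)$ and using $h\cdot m=0$ gives $J_n\ge cn^{-d/2}$. Since $e^{-h\cdot y}\le1$ on $K$, the region $K\setminus\Omega_n$ contributes $O(n^{-\infty})$ to $I_n$, to $J_n$ and to the expectation in (11). Such errors can therefore be ignored.

Uniformly for $y\in\Omega_n$ and bounded $v$,
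$$w_n(y+v)=(1+o(1))\,e^{-h\cdot v}\,w_n(y). \tag{12}$$
Recall that Lebesgue measure is an average of $\lambda_{z+v}$ over bounded $v$. After enlarging $R$, (8) holds with $u(y+v\pm R\mathbf e)$ in place of $u(y\pm R\mathbf e)$, for all these $v$. Multiply by $w_n(y)$, use (12), integrate with respect to $\lambda_z$ and average over $v$. Uniformly in $z$, we obtain
$$(1-\eta-o(1))\,e^{-C_\eta|h|}J_n\le I_n(z)\le(1+\eta+o(1))\,e^{C_\eta|h|}J_n. \tag{13}$$
Thus $I_n(z)\asymp J_n$. The same argument gives
$$\int_{\Omega_n}u(y+\mathbf e)w_n(y)\,\lambda_z(dy)\le CJ_n. \tag{14}$$

**Step 2: a boundary shell is negligible.** Write $\lambda=\lambda_{x+nb}$. Fix an integer $k\ge1$ and put $\Sigma=K\setminus(K+km)$. We claim that, for each fixed $s\in\mathbb R^d$,
$$\int_{\Omega_n\cap(\Sigma+s)}u(z+\mathbf e)w_n(z)\,\lambda(dz)=o(J_n). \tag{15}$$
If $m=0$, the shell is empty. Let $m\ne0$. We first show that, as the integer $q$ tends to infinity,
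$$\varepsilon_q:=\sup_{y,z}\ q^{-2}\int_0^{q^2}\lambda_z\big(\Sigma\cap\mathcal B(y+tm,1)\big)\,dt\longrightarrow0 .$$

The convex sets $D_t=(K-y-tm)\cap\mathcal B(0,1)$ increase with $t$, and the integrand equals
$$\lambda_{z-y-tm}(D_t)-\lambda_{z-y-tm}(D_{t-k}).$$
Let $q\ge k$ and $F=\mathbb Rm$. By Lemma 4(b), the mean of the integrand over $[iq,(i+1)q]$ is at most
$$\lambda^F_{z-y}(D_{(i+1)q})-\lambda^F_{z-y}(D_{(i-1)q})+o(1),$$
uniformly as $q\to\infty$. The sum over $0\le i<q$ telescopes. Hence $\varepsilon_q\le C/q+o(1)$.

Now let $z\in\Omega_n$, $0\le t\le q^2$ and $y\in\mathcal B(z+tm,1)$. For $n\ge n_0(q)$, monotonicity, (12) and $h\cdot m=0$ give
$$u(z+\mathbf e)w_n(z)\le C\,(uw_n)(y+2\mathbf e),$$
with $C$ independent of $q$. Average this over $t$ and $y$ and use Fubini's theorem. The left side of (15) is then at most
$$C\int(uw_n)(y+2\mathbf e)\ q^{-2}\int_0^{q^2}\lambda\big((\Sigma+s)\cap\mathcal B(y-tm,1)\big)\,dt\,dy\le C\varepsilon_qJ_n .$$
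This proves (15).

**Step 3: replacing $V_n$ by $V$.** We show that
$$\int_{\Omega_n}(V-V_n)^+\,w_n\,d\lambda=o(J_n). \tag{16}$$
Fix $\eta$, take $R$ from (8), and fix $k\ge(R+1)^{10}$. For $z\in\Omega_n$ put $Z_j=z-\bar S_j$. Suppose that
$$Z_j\in K+km\ \ (0\le j\le k),\qquad Z_j-\mathbf e\in K\ \ (k\le j\le\ell),\qquad\max_{j\le\ell}|\bar S_j|\le\ell .$$
Then $z-S_j=Z_j-jm\in K$ for all $j\le\ell$; for $j>k$ this follows from (9). The Markov property at time $k$ and (5) therefore give
$$V_n(z)\ge\mathbb E[V(Z_k-\mathbf e);\ Z_j\in K+km\text{ for }j\le k]-o(u(z+\mathbf e)).$$

By (8), $V(Z_k-\mathbf e)\ge(1-\eta)u(Z_k-(R+1)\mathbf e)$. A path that stays in $K$ but not in $K+km$ must visit $\Sigma$. Using (5) at time $k$, and then (3), we obtain
$$\frac{(V-V_n)^+(z)}{u(z+\mathbf e)}\le C\eta+Ck^{-1/5}+o(1)+\sum_{j=0}^k\mathbb E\big[(1+|\bar S_k|)^\beta;\ z\in\Sigma+\bar S_j\big].$$
Integrate over $\Omega_n$ against $u(z+\mathbf e)w_n(z)\lambda(dz)$. By (14), (15) and dominated convergence, the sum contributes $o(J_n)$. By (14), the other terms contribute at most $C(\eta+k^{-1/5}+o(1))J_n$. Letting $n\to\infty$, then $k\to\infty$, then $\eta\to0$ proves (16).

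**Step 4: summation.** Partition $\Omega_n$ into convex pieces $A$ by a grid of half-open cubes of diameter $\varepsilon\le1$, and choose $y_A\in A$. Comparing each term with the integral of $uw_n$ over the corresponding cube shifted by $2\mathbf e$ gives
$$\sum_Au(y_A+\mathbf e)w_n(y_A)\le C_\varepsilon J_n .$$
There are polynomially many pieces. Multiply the bounds of Proposition 7 by $e^{-h\cdot y_A}$ and sum them. By (12) and (16), the quantity $n^p\,\mathbb E[e^{-h\cdot(x+S_n)};\tau_x>n]$ lies between
$$e^{-2\varepsilon|h|}W(x)I_n(x+nb)-o(J_n)\qquad\text{and}\qquad e^{2\varepsilon|h|}W(x)I_n(x+nb)+o(J_n).$$
Since $\varepsilon$ is arbitrary, (11) and (13) give (1).

If $G$ is discrete, apply Proposition 7 to single points of $x+nb+G$. By (14) and (16), the absolute values of the weighted errors sum to $o(n^{-p}J_n)$. This gives (2).

**Step 5: positivity.** By Lemma 6, $W>0$ on $\{\delta\ge R\}$ for large $R$. If $W(x)=0$, harmonicity shows that the walk from $x$ almost surely does not reach this set before $\tau_x$. Then (7) gives $\mathbb Q(\tau_x>n)\le Ce^{-cn}$, and (11) finishes the proof. ∎

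## 6. Proof of Theorem 2

Let $u_1,u_2$ be the analogues of $u$ for $K_1,K_2$, and let $V^{(2)}$ be the analogue of $V$ for $K_2$. For a cone equal to $\mathbb R^d$, these functions are taken to be $1$. By monotonicity, $u_1$ is invariant under $\mathbb Rm$, while $u_2$ and $V^{(2)}$ are invariant under $E$. Note that $m\in E$. If $E=\{0\}$, integration over $E$ means evaluation at $0$.

**Geometry.** The cone $K_1$ is defined by those inequalities of $K$ whose linear forms vanish at $m$. The cone $K_2$ is defined by those whose forms vanish on $E$. The set
$$F_1=\overline{K_1}\cap E=(\overline K\cap h^\perp)+\mathbb Rm$$
is a convex cone with nonempty interior $F_1^\circ$ in $E$. Thus $K$ coincides with $K_1$ near $m$, and $K_1$ coincides with $K_2$ near each $\zeta\in F_1^\circ$. By (T2), there are positive finite limits
$$\kappa_0=\lim_{y\to m}\frac{u(y)}{u_1(y)},\qquad\kappa(\zeta)=\lim_{y\to\zeta}\frac{u_1(y)}{u_2(y)}\quad(\zeta\in F_1^\circ).$$
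Put $\kappa=0$ on the rest of $E$.

Let $\mathcal Z$ be the set of points whose orthogonal projection on $E$ lies in a fixed unit cube of $E$. On $\overline{K_2}=\overline K+E$, the form $v\mapsto h\cdot v$ is nonnegative and vanishes only on $E$. Hence $h\cdot v\ge c|v|-C$ on $K_2\cap\mathcal Z$.

**The limit of $V$.** For $\zeta\in E$ put $y_n=nm+\sqrt n\,\zeta$, and put $s_n=n^{p-(p_1+p_2)/2}$. For $\zeta\in F_1^\circ$, homogeneity gives, locally uniformly in $v$,
$$u(y_n+v)=(\kappa_0+o(1))\,n^{p-p_1/2}\,u_1(\zeta+v/\sqrt n)=(\kappa_0\kappa(\zeta)+o(1))\,s_n\,u_2(v).$$
Moreover, $K-y_n$ coincides with $K_2$ on any fixed ball once $n$ is large.

Apply (5), for $K$ and for $K_2$, at a fixed time $k$. Let $n\to\infty$, using (3) for domination, and then let $k\to\infty$. This gives
$$V(y_n+v)/s_n\to\kappa_0\kappa(\zeta)V^{(2)}(v)\qquad\text{locally uniformly in }v. \tag{17}$$
If $\zeta\notin F_1$, the left side is eventually zero. So (17) holds for almost every $\zeta\in E$.

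**Domination.** Choose $\zeta^*\in F_1^\circ$ such that $F_1$ contains the unit ball of $E$ around $\zeta^*$. In the order of $K_1$,
$$\sqrt n\,\zeta+v+\mathbf e\preceq(1+|\zeta|+|v|)(\sqrt n\,\zeta^*+\mathbf e).$$
Also $u_1(\sqrt n\,\zeta^*+\mathbf e)=O(n^{(p_1-p_2)/2})$. Therefore, whenever $y_n+v\in\Omega_n$,
$$V(y_n+v)\le Cn^{p-p_1}u_1(\sqrt n\,\zeta+v+\mathbf e)\le Cs_n(1+|\zeta|+|v|)^{p_1}.$$

**Integration.** For every $y$ we have $\int_E\mathbf 1_{\mathcal Z}(y-nm-t)\,dt=1$. Insert this into $I_n$ and put $t=\sqrt n\,\zeta$. Since $h\cdot y_n=0$,
$$I_n(z)=n^{-r/2}\int_E\int_{\mathcal Z}V(y_n+v)\,e^{-h\cdot v}\,g_1(\zeta+v/\sqrt n)\,\lambda_{z-y_n}(dv)\,d\zeta .$$
The integrand vanishes unless $v\in K_2$, and the Gaussian factor is at most $Ce^{-|\zeta|^2/4}$. The region outside $\Omega_n$ is negligible. By (17) and dominated convergence, uniformly in $z$,
$$\frac{n^{r/2}I_n(z)}{s_n}=\kappa_0\int_E\kappa(\zeta)g_1(\zeta)\int_{\mathcal Z}V^{(2)}(v)e^{-h\cdot v}\,\lambda_{z-nm-\sqrt n\zeta}(dv)\,d\zeta+o(1).$$

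By Lemma 4(b), we may replace $\lambda_{z-nm-\sqrt n\zeta}$ by $\lambda^E_{z-nm}=\lambda_z^E$. To justify this, first restrict $v$ to a large ball. There, by (5), $V^{(2)}$ is uniformly approximated by expectations of the functions
$$v\mapsto u_2(v-\bar S_k)\,\mathbf 1\{v-\bar S_j\in K_2\text{ for }j\le k\}.$$
Each of these, multiplied by $e^{-h\cdot v}\mathbf 1_{\mathcal Z}(v)$, is a continuous function times the indicator of a convex set. Cutting into small cubes reduces the claim to Lemma 4(b), and dominated convergence handles the expectation.

We conclude that $I_n(z)=s_nn^{-r/2}(\Theta(z)+o(1))$ uniformly in $z$, where
$$\Theta(z)=\kappa_0\Big(\int_E\kappa(\zeta)g_1(\zeta)\,d\zeta\Big)\int_{\mathcal Z}V^{(2)}(v)e^{-h\cdot v}\,\lambda_z^E(dv). \tag{18}$$
This function is invariant under $\overline{G+E}$, and it is bounded by the estimates above. It is also bounded away from zero. Indeed, the last integrand and measure are $E$-invariant, and by (8) $V^{(2)}$ is bounded below on a translate of $K_2$, which contains arbitrarily large balls. Substituting in (1) proves Theorem 2. ∎

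## 7. Proof of Corollary 3

(a) If $h=0$, then (13) gives $I_n\sim J_n$, and $J_n=n^p\,\mathbb Eu(m+B_1/\sqrt n)$ by homogeneity.

(b) Here $m=0$ and $h\cdot y\ge c|y|$ on $K$. Since $V$ grows polynomially,
$$(2\pi n)^{d/2}I_n(z)-\int_K V(y)e^{-h\cdot y}\,\lambda_z(dy)\to0$$
uniformly in $z$. The last integral is bounded away from zero by (8).

(c) The first, third and last rows follow from (a) and (b). For the others we estimate $J_n$. Hopf's lemma, the boundary gradient estimate in $C^2$ domains and homogeneity give
$$u(y)\asymp|y|^{p-1}\operatorname{dist}(y,\partial K)\qquad\text{on }K.$$

Let $h=0$ and $m\in\partial K\setminus\{0\}$. The distance to $\partial K$ is at most $|y-nm|$, and it is at least $\sqrt n$ on $nm+\sqrt n\,\mathcal B(2\mathbf e,1)$. Hence $J_n\asymp n^{p-1/2}$.

In the two remaining cases, $\overline K\cap h^\perp$ is a ray $\mathbb R_+\omega$ with $|\omega|=1$. Write $y=t\omega+s+vh/|h|$, where $s$ is orthogonal to $\omega$ and $h$. The curvature assumption gives two facts.

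* On $K$ we have $\operatorname{dist}(y,\partial K)\le v$ and $|s|^2\le Cv|y|$. In particular $|y|\le C(|t|+v)$.
* For a small $\varepsilon>0$ and all large $t$, the points with $1\le v\le2$ and $|s|^2\le\varepsilon t$ lie in $K$, at distance at least some $c>0$ from $\partial K$.

If $m\ne0$, the first fact gives $J_n\le Cn^{p-1}n^{-1/2}\int_0^\infty ve^{-|h|v}\,dv$. The second, used for $|t-n|m||\le\sqrt n$, gives the matching lower bound. So $J_n\asymp n^{p-3/2}$.

If $m=0$, integrating over $s$ gives
$$J_n\le Cn^{-d/2}\int_{\mathbb R}\int_0^\infty(|t|+v)^{p-1+(d-2)/2}\,v^{d/2}\,e^{-|h|v-t^2/(2n)}\,dv\,dt\le Cn^{p/2-(d+2)/4}.$$
The second fact, used for $\sqrt n\le t\le2\sqrt n$, gives the matching lower bound.

In each case, Theorem 1 gives $\mathbb P(\tau_x>n)\asymp\rho^nn^{-p}J_n$, which is the stated order. ∎
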